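\documentclass[pra]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\newcommand*{\eq}[1]{Eq.~(\ref{#1})}
\newcommand*{\N}{\mathcal N}

\begin{document}
\title{Entanglement at high temperatures and entanglement witnesses in many-spin multiple-quantum NMR experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study multiple-quantum (MQ) NMR dynamics of $N$ spins-1/2 with all dipolar couplings retained. Two Entanglement Witnesses, linear in MQ intensities, are obtained for any $N$ and any preparation sequence. For even $N$ and almost every arrangement of the nuclei in a solid, we prove that the first one detects distillable entanglement of a spin with the others, at most preparation times, up to a temperature proportional to $N$. The second one shows that the time-averaged concurrence is close to one up to a temperature proportional to $\sqrt N$. No unitary evolution can improve either power of $N$. The proof includes a no-resonance theorem for the dipolar MQ Hamiltonian.
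\end{abstract}
\maketitle

\section{Introduction}

Entanglement is a basic resource of quantum information processing, and it is fragile against thermal noise. Nuclear spins are a severe test: in a laboratory magnet, their Zeeman energy is of the order of $10^{-4}$ of the thermal energy at room temperature.

An Entanglement Witness (EW) is a measurable quantity whose negative value excludes separability. Fel'dman and Pyrkov~\cite{fp} constructed an EW from the second-order coherences of the multiple-quantum (MQ) NMR experiment~\cite{baum} on a spin pair. They found that entanglement emerges only at
\begin{equation}\label{pair}
T<\frac{\hbar\omega_0}{k_B\ln(1+\sqrt2)},
\end{equation}
that is, below 27~mK at 500~MHz. Later work treated pair concurrences in clusters~\cite{furman} and bounded the quantum Fisher information by the second moment of the MQ spectrum~\cite{garttner}. Such bounds were evaluated numerically for a nanopore, where all couplings are equal~\cite{dfl,wy}. It is also known that specially designed quantum circuits entangle $N$ thermal spins up to $T\propto N$~\cite{yu}. These results do not tell whether the MQ Hamiltonian of a three-dimensional solid creates entanglement at high temperatures, or how to detect it there.

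Here we answer both questions for an isolated sample at long preparation times. The witnesses are given in Eqs.~(\ref{ew1}) and (\ref{ew2}). The main results are Eqs.~(\ref{main1}) and (\ref{main2}). They hold for every even $N\ge6$ and Lebesgue-almost all positions of the nuclei, and they use no ergodicity hypothesis. Equations~(\ref{sep}) and (\ref{cup}) show that their dependence on $N$ is optimal.

\section{MQ dynamics of $N$ dipolar coupled spins at arbitrary temperatures}

The spins start in the state $\rho_0=e^{\beta I_z}/Z$, where $\beta=\hbar\omega_0/(k_BT)$. After the preparation period the state is $\rho(\tau)=U\rho_0U^\dagger$, with $U=e^{-iH\tau}$ and~\cite{baum}
\begin{equation}\label{H}
H=\sum_{k<l}b_{kl}\left(I_k^+I_l^++I_k^-I_l^-\right),\qquad
b_{kl}=\frac{1-3\cos^2\theta_{kl}}{r_{kl}^3}.
\end{equation}
We have set $\gamma^2\hbar/2=1$. The operator $\N=N/2-I_z$ counts the spins directed against the field.

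Let $\|b\|$ be the operator norm of the symmetric matrix $(b_{kl})$, with $b_{kk}=0$. The size of the system will enter through
\begin{equation}\label{nu}
\nu=\|b\|^{-2}\sum_{k<l}b_{kl}^2 .
\end{equation}
In a solid, $\nu$ is proportional to $N$. To see this we use Onsager's smearing argument~\cite{onsager}. The coupling is $-\partial_z^2(1/r)$, whose Fourier transform $4\pi q_z^2/q^2$ lies in $[0,4\pi]$. Let $r_0$ be the smallest internuclear distance. Evaluate the quadratic form of this kernel on the function that equals $\zeta_k/\Omega$ in the ball of volume $\Omega=\pi r_0^3/6$ around spin $k$. The mean value property and isotropy give
\[
0\le\sum_{k,l}b_{kl}\zeta_k\zeta_l+\frac{4\pi}{3\Omega}\sum_k\zeta_k^2\le\frac{4\pi}{\Omega}\sum_k\zeta_k^2 .
\]
Hence $\|b\|\le16/r_0^3$. In a simple cubic lattice with the field along an axis, nearest neighbours contribute $6/r_0^6$ per bulk spin to the sum in \eq{nu}. A large cubic block therefore has $\nu\ge N/50$, and this survives sufficiently small displacements of the nuclei.

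We mark one spin $j$ and denote its Pauli matrices by $\sigma_\alpha$ ($\alpha=x,y,z$). The operator $A^\alpha=U^\dagger\sigma_\alpha U$ splits into coherences, $A^\alpha=\sum_nA_n^\alpha$, with $[I_z,A_n^\alpha]=nA_n^\alpha$. We define
\begin{equation}\label{w}
w_n^\alpha=\tr\left(\rho_0A_n^\alpha A_{-n}^\alpha\right)\ge0,\qquad J_n^\alpha=w_n^\alpha-w_{-n}^\alpha .
\end{equation}
The identities $(A^\alpha)^2=1$ and $A_n^\alpha e^{\beta I_z}=e^{-\beta n}e^{\beta I_z}A_n^\alpha$ imply
\begin{equation}\label{db}
\sum_nw_n^\alpha=1,\qquad w_{-n}^\alpha=e^{-\beta n}w_n^\alpha .
\end{equation}

The intensities $J_n^\alpha$ are observable. After the preparation period, rotate spin $j$ by $\pm\pi/2$ about the axis $\alpha$. Then apply the usual MQ blocks $U^\dagger$, $e^{-i\phi I_z}$, $U$, and detect $\sigma_\alpha$. (A heteronuclear label can provide access to a single spin~\cite{zme}.) The difference of the two signals is exactly
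\begin{equation}\label{signal}
-i\tr\left(e^{-i\phi I_z}[A^\alpha,\rho_0]\,e^{i\phi I_z}A^\alpha\right)=2\sum_{n>0}J_n^\alpha\sin n\phi .
\end{equation}
For $N=2$ one finds $J_2^z=\tanh(\beta/2)\sin^2(2b_{12}\tau)$, which is the sum $G_2+G_{-2}$ used in Ref.~\cite{fp}.

\section{Concurrence and entanglement witnesses for $N$ spins}

In this section $U$ may be any unitary operator. Entanglement always refers to the division into spin $j$ and the other spins.

According to the reduction criterion~\cite{red}, the operator
\[
\sum_\alpha\sigma_\alpha\rho\sigma_\alpha-\rho=2\left(1\otimes\tr_j\rho-\rho\right)
\]
is positive semidefinite for separable $\rho$, and every state violating this condition is distillable. Put $F=e^{-\beta\N}\propto\rho_0$. Choose $\beta_1\in(\beta,\infty]$ and let $G$ be the equilibrium state with the parameter $\beta_1-\beta$. For $\beta_1=\infty$ it is the fully polarized state. Taking the trace of the above operator with $UGU^\dagger$, we see that $\rho(\tau)$ is distillably entangled whenever the quantity
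\begin{equation}\label{ew1op}
EW_1=\sum_\alpha\frac{\tr(GA^\alpha FA^\alpha)}{\tr(GF)}-1=\sum_{\alpha,n}e^{-\beta n}w_n^\alpha(\beta_1)-1
\end{equation}
is negative. By \eq{db},
\begin{equation}\label{ew1}
EW_1=2-\sum_\alpha\sum_{n>0}\frac{(1-e^{-\beta n})(1-e^{-(\beta_1-\beta)n})}{1-e^{-\beta_1n}}\,J_n^\alpha(\beta_1).
\end{equation}
Thus a spectrum recorded at a lower reference temperature certifies entanglement produced by the same sequence at the temperature $T$. For $N=2$ and $\beta_1=\infty$ one has $J_1^x=J_1^y=1$, so that
\[
EW_1=2e^{-\beta}\left[1-\sin^2(2b_{12}\tau)\sinh\beta\right].
\]
At the best $\tau$ this reproduces the threshold (\ref{pair}) exactly.

The second witness uses only the spectrum at the temperature $T$. The concurrence $C$ of a pure state is given by $C^2=1-\sum_\alpha\langle\sigma_\alpha\rangle^2$. For a mixed state it is the smallest average of $C$ over pure-state decompositions, as in Ref.~\cite{wootters}. Let $p_a$ be the eigenvalues of $\rho_0$. The quantum Fisher information of $\rho(\tau)$ with respect to $\sigma_\alpha/2$ is
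\begin{equation}\label{fisher}
\mathcal F_\alpha=\frac12\sum_{a,c}\frac{(p_a-p_c)^2}{p_a+p_c}\,|A^\alpha_{ac}|^2=\sum_{n>0}\tanh\frac{\beta n}2\,J_n^\alpha .
\end{equation}
This is the formula of Hauke \emph{et al.}~\cite{hauke}, with the coherence order in place of the frequency. Following Refs.~\cite{hyllus,toth}, we sum over three axes. The Fisher information is convex, and in a pure state it equals the variance of $\sigma_\alpha$. The three variances add up to $2+C^2\le2+C$. Therefore
\begin{equation}\label{ew2}
C\ge-EW_2,\qquad EW_2=2-\sum_\alpha\sum_{n>0}\tanh\frac{\beta n}2\,J_n^\alpha(\beta).
\end{equation}

Two limits apply to every $U$. A qubit--qudit state of dimension $d$ is separable if its decreasingly ordered eigenvalues obey $p_1\le p_{d-1}+2\sqrt{p_{d-2}p_d}$~\cite{johnston}. Since $p_1/p_d=e^{N\beta}$,
\begin{equation}\label{sep}
C=0\quad\text{for}\quad N\beta\le\ln3 .
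\end{equation}

For the second limit, write
\begin{equation}\label{R}
R=\rho_0^{1/2}=\bigotimes_k\frac{\cos\vartheta+2I_{kz}\sin\vartheta}{\sqrt2},\qquad \sin2\vartheta=P=\tanh\frac\beta2,\quad 0\le\vartheta\le\frac\pi4 .
\end{equation}
Decompose $\rho(\tau)$ into the unnormalized vectors $\psi_a=URU^\dagger|a\rangle$, where $|a\rangle$ runs over a product basis. Each vector contributes $2s_1s_2$ to the average concurrence, where $s_1\ge s_2$ are its Schmidt coefficients. We have $s_1\le\|\psi_a\|$ and $s_2\le\|\psi_a-\lambda|a\rangle\|$ for any $\lambda$. The Cauchy--Schwarz inequality gives $C\le2\|R-\lambda\|_2$, where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. With $\lambda=2^{-N}\tr R$ and $\sin\vartheta\le\beta/4$,
\begin{equation}\label{cup}
C\le2\sqrt{1-\cos^{2N}\vartheta}\le\tfrac12\beta\sqrt N .
\end{equation}

\section{Spectrum of the MQ Hamiltonian at generic positions of the nuclei}\label{spec}

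We call $H$ \emph{nonresonant} if its nonzero eigenvalues are simple and each nonzero frequency equals $E-E'$ for at most two ordered pairs of eigenvalues. In this section we prove that \emph{for even $N\ge6$ the Hamiltonian (\ref{H}) is nonresonant for almost all positions of the nuclei.}

No-resonance conditions are known to be generic in ensembles of local Hamiltonians with free coupling constants~\cite{huang,lee}. As in Ref.~\cite{huang}, we show that a certain polynomial does not vanish. Here, however, all couplings are fixed by $3N$ coordinates, and some resonances are forced by symmetry.

\emph{A polynomial criterion.} For any complex couplings, $i^{\N}$ anticommutes with $H$. Let $d_p$ be the dimension of the subspace with $\N\equiv p \pmod 4$. The Hamiltonian exchanges the subspaces $p$ and $p+2$. From $\tr i^{\N}=(1+i)^N$ we get $|d_0-d_2|+|d_1-d_3|=2^{N/2}$. So the spectrum consists of $2^{N/2}$ zeros and of pairs $\pm E_1,\pm E_2,\dots$. Define
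\[
\Delta=\prod_{c}\Big(\sum_pc_pE_p\Big),
\]
where $c$ runs over all integer vectors with $1\le\sum_p|c_p|\le4$. The product is invariant under permutations and sign changes of the $E_p$. Hence it is a polynomial in the $b_{kl}$.

If $\Delta\ne0$, the numbers $\pm E_p$ are nonzero and distinct, and a nonzero difference $E-E'$ is repeated only by the pair $(-E',-E)$. Then $H$ is nonresonant. Now $\Delta$ is real analytic on the connected set of configurations of distinct points. It therefore suffices to show that it does not vanish identically there.

\emph{Complex positions.} Put $q_{kl}=(\mathbf r_k-\mathbf r_l)^2$, so that $b_{kl}=(q_{kl}-3z_{kl}^2)\,q_{kl}^{-3}\sqrt{q_{kl}}$. We use a standard fact of Kummer theory:

\begin{quote}
(K) Given pairwise nonproportional irreducible polynomials, the products of their square roots over different subsets are linearly independent over the rational functions.
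\end{quote}

Expand $\Delta$ in such products of the $\sqrt{q_{kl}}$. If $\Delta$ vanished at all real positions, every rational coefficient would vanish by (K). Then $\Delta$ would be zero at all complex positions with $q_{kl}\ne0$, for every choice of the roots. We shall construct complex positions with $\Delta\neq0$.

\emph{Strongly coupled pairs.} Group the spins into pairs $(k,k')$, $k=1,\dots,N/2$. Let $X,Y$ be Pauli matrices, and put $x_k=X_kX_{k'}$, $y_k=Y_kY_{k'}$, $u_k=b_{kk'}$. Then $2H=H_0+V$, where
\[
H_0=\sum_ku_k(x_k-y_k),\qquad V=\sum_{k<l}\left[X_kX_l\,v_{kl}(x)-Y_kY_l\,v_{kl}(y)\right],
\]
\[
v_{kl}(x)=b_{kl}+b_{k'l}x_k+b_{kl'}x_l+b_{k'l'}x_kx_l .
\]
The commuting operators $x_k,y_k$ label a basis by $\xi=(x,y)\in\{\pm1\}^N$. We write $\bar\xi=(y,x)$ and $s_k=(x_k-y_k)/2$. For generic $u$, the eigenspaces of $H_0$ are labelled by $s$, and $E^{(0)}_\xi=2\sum_ku_ks_k$.

Let $Q$ project on one eigenspace, and let $S=(1-Q)/(E^{(0)}-H_0)$. The operator $X_k$ reverses $y_k$, and $Y_k$ reverses $x_k$. Each term of $V$ thus changes two of the $s_k$ by $\pm1$, so $QVQ=0$. The eigenvalues of $H_0+\epsilon V$ near $E^{(0)}$ are those of the analytic matrix~\cite{bloch}
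\[
E^{(0)}+\epsilon^2QVSVQ+\epsilon^3QVSVSVQ+O(\epsilon^4).
\]

The second-order term is diagonal. Indeed, both steps must act on the same two pairs $k,l$. One $XX$ step and one $YY$ step reverse $s_k$ and $s_l$, so they contribute only if $s_k=s_l=0$. Their two orderings give $X_kX_lY_kY_l$ times
\[
\frac{v_{kl}(x)v_{kl}(-y)}{2(u_ky_k+u_ly_l)}-\frac{v_{kl}(y)v_{kl}(-x)}{2(u_kx_k+u_lx_l)},
\]
which is zero when $x_k=y_k$ and $x_l=y_l$. Two equal steps give
\begin{equation}\label{E2}
E^{(2)}_\xi=\frac12\sum_{k<l}\left[\frac{v_{kl}(y)^2}{u_kx_k+u_lx_l}-\frac{v_{kl}(x)^2}{u_ky_k+u_ly_l}\right].
\end{equation}
In \eq{E2} the squares of the couplings have coefficients linear in $s$, and
\begin{equation}\label{coef}
\text{the coefficient of }\,b_{kl}b_{kl'}\,\text{ is }\ \frac{u_k(x_ky_l-y_kx_l)}{u_k^2-u_l^2}.
\end{equation}
If $s_k\ne0$, the bracket in \eq{coef} equals $x_k(x_l+y_l)$, which together with $s_l$ determines $x_l$ and $y_l$. Thus the functions $E^{(2)}_\xi$ are distinct within every eigenspace with $s\neq0$.

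Diagonal third-order terms come only from triangles of three $XX$ steps or three $YY$ steps. Summing over the six orderings, we obtain
\begin{equation}\label{E3}
E^{(3)}_\xi=\sum_{k<l<m}\left[\Gamma(x)\varphi(y)-\Gamma(y)\varphi(x)\right],\qquad \Gamma=v_{kl}v_{lm}v_{km},
\end{equation}
where, with $t_k=u_ky_k$,
\[
\varphi(y)=\frac{t_k+t_l+t_m}{(t_k+t_l)(t_l+t_m)(t_m+t_k)}
=\sum_{\rm cyclic}\frac{u_ku_l\,y_ky_l}{(u_k^2-u_m^2)(u_l^2-u_m^2)} .
\]
At parameter values where the $E^{(2)}_\xi$ are distinct within these eigenspaces, the nonzero eigenvalues for small $\epsilon$ are therefore
\begin{equation}\label{series}
E_\xi=E^{(0)}_\xi+\epsilon^2E^{(2)}_\xi+\epsilon^3E^{(3)}_\xi+O(\epsilon^4),\qquad \xi\ne\bar\xi,
\end{equation}
locally uniformly in the parameters. The symmetry of the spectrum gives $E_{\bar\xi}=-E_\xi$.

\emph{Absence of cancellations.} Each factor of $\Delta$ is a sum $E_{\xi^1}+\dots+E_{\xi^p}$ with $1\le p\le4$, in which no label equals the barred version of any label. We claim that the corresponding sums of $E^{(0)}$, $E^{(2)}$ and $E^{(3)}$ cannot all vanish identically, when all couplings are regarded as independent variables.

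Suppose they do. Consider the signed measure $\mu=\sum_a(\delta_{\xi^a}-\delta_{\bar\xi^a})$. It is odd under $x\leftrightarrow y$, and its support is nonempty and has at most eight points. It annihilates the following monomials and their images under $x\leftrightarrow y$:
\begin{itemize}
\item $1$ and $x_ky_k$, by oddness;
\item $x_k$, by the zeroth order;
\item $x_ky_l$ with $k\neq l$, by \eq{coef};
\item $y_ky_l$ and $x_hy_ky_l$ with $k\ne l$ and any $h$, by \eq{E3}.
\end{itemize}
For the last item, note that $1,x_k,x_l,x_m$ are coefficients of different products of couplings in $\Gamma(x)$. The three terms of $\varphi$ can be separated by their parities in $u$. A triangle exists because $N\ge6$.

Any three vertices of a cube are affinely independent. So a nonzero measure on the vertices that annihilates all affine functions has at least four points in its support. Some $x_k$ is not constant on the support of $\mu$. The two measures $(1\pm x_k)\mu$ are nonzero and annihilate affine functions, so each has exactly four points. The measures $(1\pm x_k)(1\pm y_l)\mu$ annihilate affine functions as well. Hence every $y_l$ is constant on each of the two halves. The vector $y$ then takes at most two values on the support, while $x$ takes at least four. This contradicts the symmetry $x\leftrightarrow y$, and the claim follows.

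\emph{Choice of positions.} Place spin $k$ at $\mathbf r_k$ and spin $k'$ at $\mathbf r_k+(ik,\kappa_k\delta,k)$. Then $\sqrt{q_{kk'}}=\kappa_k\delta$, and $\delta^5b_{kk'}\to-3k^2/\kappa_k^5$ as $\delta\to0$. These limits are arbitrary nonzero numbers, which now play the role of $u_k$.

At $\delta=0$, the four squared distances between pairs $k$ and $l$ are $[\mathbf r_k-\mathbf r_l+t(i,0,1)]^2$ with $t=0,k,-l,k-l$. These are nonproportional irreducible polynomials in the $\mathbf r_k$. By (K), a nonzero polynomial in the interpair couplings, of degree at most one in each, remains a nonzero function of the $\mathbf r_k$.

We need finitely many quantities to be nonzero:
\begin{itemize}
\item the differences of $E^{(0)}$ at different $s$;
\item the differences of $E^{(2)}$ at different labels with equal $s\neq0$;
\item for each factor of $\Delta$, the first of its three sums that does not vanish identically.
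\end{itemize}
Each has degree at most one in every interpair coupling. Indeed, the squares in \eq{E2} cancel whenever the zeroth-order terms cancel. We can therefore choose $\kappa_k$ and $\mathbf r_k$ so that all these quantities are nonzero at $\delta=0$, and hence also nearby. Applying \eq{series} to $2\delta^5H$, with $\epsilon=\delta^5$, shows that $\Delta\ne0$ for small $\delta\ne0$. This completes the proof.

\section{Threshold temperatures of entanglement in MQ NMR experiments}

From now on $H$ is nonresonant and $\Pi_E$ are its spectral projectors. A long bar denotes the average over $\tau\in[0,\infty)$, and $\tilde F=\sum_E\Pi_EF\Pi_E$.

We first bound time averages by a variant of the standard equilibration argument~\cite{short}. Write
\[
A^\alpha=\sum_\omega e^{i\omega\tau}\sigma_{\alpha,\omega},\qquad \sigma_{\alpha,\omega}=\sum_{E-E'=\omega}\Pi_E\sigma_\alpha\Pi_{E'} .
\]
For $\omega\ne0$ the last sum has at most two terms. The operators $\prod_kX_k$ and $\prod_kY_k$ commute with $H$, and $\sigma_\alpha$ anticommutes with at least one of them. So $\Pi_E\sigma_\alpha\Pi_E=0$ for simple $E$, and for $\omega=0$ only the term $E=E'=0$ remains. For any positive operators $F,G$ it follows that
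\begin{equation}\label{avg}
\overline{\tr(GA^\alpha FA^\alpha)}=\sum_\omega\|F^{1/2}\sigma_{\alpha,\omega}G^{1/2}\|_2^2
\le2\sum_{E,E'}\|F^{1/2}\Pi_E\sigma_\alpha\Pi_{E'}G^{1/2}\|_2^2
=2\tr(\tilde G\sigma_\alpha\tilde F\sigma_\alpha).
\end{equation}

\subsection{Emergence of entanglement}

We show that no eigenstate of $H$ is concentrated near full polarization. More precisely, every normalized eigenvector $\psi$ obeys
\begin{equation}\label{virial}
\langle\psi|e^{-\beta\N}|\psi\rangle\le\frac7{\sqrt{\beta\nu}},\qquad 0<\beta\le\frac18 .
\end{equation}
We may assume $\beta\nu>49$, since otherwise the bound is trivial. Rescale the couplings so that $\sum_{k<l}b_{kl}^2=1$ and $\|b\|^2=1/\nu$.

Write $H=a+a^\dagger$ with $a=\sum_{k<l}b_{kl}I_k^+I_l^+$. Put $n_k=I_k^-I_k^+$ and $B_k=\sum_lb_{kl}I_l^+$. A direct calculation gives
\[
[a,a^\dagger]=1-2\sum_{k,l}b_{kl}^2(1-n_k)n_l+\sum_k(1-2n_k)B_k^\dagger B_k .
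\]
Here $n_k$ commutes with $B_k$. Both $\sum_{k,l}b_{kl}^2n_l$ and $\sum_kB_k^\dagger B_k$ are at most $\N/\nu$. Thus
\begin{equation}\label{comm}
1-3\N/\nu\le[a,a^\dagger]\le1+\N/\nu .
\end{equation}

Let $Q_l$ project on $\N\in\{2l,2l+1\}$, and put $\psi_l=Q_l\psi$, $p_l=\|\psi_l\|^2$. We have $aQ_0=0$ and
\[
\|aQ_{l+1}\|^2=\|a^\dagger Q_l\|^2\le\|aQ_l\|^2+1+(2l+1)/\nu .
\]
Therefore $\|aQ_l\|^2\le\lambda_l=l+l^2/\nu$.

The eigenvalue equation reads $E\psi_m=a^\dagger\psi_{m-1}+a\psi_{m+1}$. Define
\[
D_m=\|a^\dagger\psi_{m-1}\|^2+\|a\psi_m\|^2-E\re\langle\psi_m|a^\dagger\psi_{m-1}\rangle,\qquad D_0=0 .
\]
Substituting for $E\psi_m$ in $D_m$ and in $D_{m+1}$, we find
\[
D_m=\|a\psi_m\|^2-\re\langle a\psi_{m+1}|a^\dagger\psi_{m-1}\rangle,\qquad
D_{m+1}=\|a^\dagger\psi_m\|^2-\re\langle a\psi_{m+1}|a^\dagger\psi_{m-1}\rangle .
\]
Hence $D_{m+1}-D_m=\langle\psi_m|[a,a^\dagger]|\psi_m\rangle$. Together with \eq{comm}, this gives
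\begin{equation}\label{rec}
\sum_{l<m}\Big(1-\frac{6l+3}\nu\Big)p_l\le D_m\le\lambda_mp_m+\tfrac12\lambda_{m+1}p_{m+1}+\tfrac12\lambda_mp_{m-1}.
\end{equation}

Set $L=3/(4\beta)\ge6$, $h_l=l+L$ and $g_l=(h_l+2)^{-1/2}$. Since $\nu>392$ and $\nu/7>9L$, there is an integer $M\ge1$ with $\nu/7\le h_M+2<\nu/7+1$. Multiply \eq{rec} by $g_{m-1}-g_m$ and sum over $1\le m\le M$. For $m\ge l-1$ this weight is at most $\frac12h_l^{-3/2}$. So for $l\le M+1$ the coefficient of $p_l$ on the left, minus that on the right, is at least
\[
g_l-g_M-\frac{6l+3}{\nu}h_l^{-1/2}-\lambda_{l+1}h_l^{-3/2}
\ \ge\ (L-2)h_l^{-3/2}-g_M-\frac7{\nu g_M}.
\]
We have used $g_l\ge(h_l-1)h_l^{-3/2}$ and $h_l\le g_M^{-2}$. For $l>M+1$ both coefficients vanish and the last expression is negative, so it is again a lower bound. Since $\sum_lp_l=1$,
\[
(L-2)\sum_lp_lh_l^{-3/2}\le g_M+\frac7{\nu g_M}\le\frac{5.3}{\sqrt\nu}.
\]
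Finally, $e^{-2\beta l}\le(1+l/L)^{-3/2}$ and $L/(L-2)\le3/2$. The left side of \eq{virial} is thus at most $7.95\sqrt{L/\nu}<7/\sqrt{\beta\nu}$, as claimed.

Now take $F=e^{-\beta\N}$ and $\beta_1=\infty$ in \eq{ew1op}, so that $\tr G=\tr(GF)=1$. Equation~(\ref{virial}) bounds $\|\tilde F\|$, and $F$ decreases with $\beta$. Summing \eq{avg} over the three axes, we arrive at the first main result. \emph{For even $N\ge6$, almost all positions of the nuclei, every spin $j$ and every $\beta>0$,}
\begin{equation}\label{main1}
\overline{EW_1}\le-1+\eta,\qquad \eta=\frac{42}{\sqrt{\nu\min(\beta,1/8)}} .
\end{equation}
Since $EW_1\ge-1$, Markov's inequality shows that \emph{the witness is negative, and spin $j$ is distillably entangled with the others, at all times outside a set of upper density at most $\eta$.} For finite $\beta_1$, Jensen's inequality for $\tr(GF)$ gives the same statements with $\eta$ multiplied by $\exp[\beta N/(1+e^{\beta_1-\beta})]$.

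Let $T_E$ be the temperature up to which the spin is entangled for at least half of the time. For $\nu\ge6\cdot10^4$, Eqs.~(\ref{sep}) and (\ref{main1}) yield
\begin{equation}\label{TE}
\frac{\nu}{7056}\,\frac{\hbar\omega_0}{k_B}\le T_E\le\frac{N}{\ln3}\,\frac{\hbar\omega_0}{k_B}.
\end{equation}
Both bounds are linear in $N$ in a solid, and they replace \eq{pair}. At $\omega_0=2\pi\cdot500$~MHz and 300~K one has $\beta\approx8\cdot10^{-5}$. For a slightly and randomly distorted cubic block with $\nu\ge N/50$, we get $\eta<1$ from about $1.2\cdot10^9$ spins on, and $\eta<0.01$ for $N\ge2\cdot10^{13}$.

\subsection{Saturation of the concurrence}

With $R$ from \eq{R}, Eqs.~(\ref{db}) and (\ref{fisher}) give
\[
1-\tr(RA^\alpha RA^\alpha)=1-\sum_ne^{-\beta n/2}w_n^\alpha=\sum_{n>0}\tanh\frac{\beta n}4\,J_n^\alpha\le\mathcal F_\alpha .
\]
Using \eq{avg} with $F=G=R$ and the Cauchy--Schwarz inequality, we obtain
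\begin{equation}\label{atom}
\overline{EW_2}\le-1+6\|\tilde R\|_2^2 .
\end{equation}
The numbers $\|\Pi_ER\Pi_{E'}\|_2^2$ define a probability distribution of the frequency $E-E'$, and $\|\tilde R\|_2^2$ is its weight at zero. We show that this distribution becomes Gaussian. A related theorem for short-range interactions is given in Ref.~\cite{hmh}.

The characteristic function is $\tr(RURU^\dagger)$. The cumulant $K_m$ is a homogeneous polynomial of degree $m$ in the couplings. Each monomial defines a multigraph with $m$ edges. Since $R$ is a product operator, the coefficient of the monomial depends only on this multigraph and on $\vartheta$. It has three properties.
\begin{itemize}
\item It vanishes for a disconnected graph, because the characteristic function factorizes over components.
\item It vanishes if some vertex $k$ has odd degree. Indeed, conjugation by $2I_{kz}$ preserves $R$ and reverses all $b_{kl}$ at this vertex.
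\item It is $O(P^2)$. It is a trigonometric polynomial in $\vartheta$ that vanishes at $\vartheta=0$, and conjugation by $\prod_kX_k$ shows that it is even.
\end{itemize}

By inclusion--exclusion, the sum over distinct spins at the vertices is a combination of unrestricted sums for graphs with some vertices merged. These graphs are connected and have even degrees, so they have no cutting edge. For any connected graph with $m$ edges and no cutting edge, the unrestricted sum of $\prod b_{kl}$ is at most $N\|b\|^m$ in modulus~\cite{ms}. Therefore $|K_m|\le c_mP^2N\|b\|^m$, where $c_m$ depends only on $m$. Moreover,
\[
K_1=0,\qquad K_2=\|[H,R]\|_2^2=2P^2\sum_{k<l}b_{kl}^2=2P^2\nu\|b\|^2 .
\]
Consequently,
\[
|K_m|/K_2^{m/2}\le c_m\,(N/\nu)\,(\nu P^2)^{1-m/2}.
\]

Consider any sequence of systems with $\nu\ge cN$, for fixed $c>0$, and with $NP^2\to\infty$. All normalized cumulants of order $m\ge3$ tend to zero. By the method of moments the rescaled distribution converges to the normal law, so its weight at zero tends to zero. Equations~(\ref{ew2}) and (\ref{atom}) now give the second main result. \emph{For any $c,\varepsilon>0$ there is a constant $K$ such that, for even $N\ge6$, almost all positions with $\nu\ge cN$, and every spin $j$,}
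\begin{equation}\label{main2}
\overline C\ge-\overline{EW_2}\ge1-\varepsilon\qquad\text{whenever}\qquad N\tanh^2\frac\beta2\ge K .
\end{equation}

Comparing with \eq{cup}, we see that $\overline C\to1$ for $T\ll\sqrt N\,\hbar\omega_0/k_B$ and $\overline C\to0$ for $T\gg\sqrt N\,\hbar\omega_0/k_B$. Between this scale and $T_E$ the entanglement is distillable but small. At any fixed temperature, a sufficiently large sample has nearly maximal concurrence, and intensities measured at that temperature certify it.

We can now compare with earlier work. The second-moment bound of Ref.~\cite{garttner} is at most $2N^2\tr\rho^2$, so it is exponentially small in $N$ at a fixed temperature. Equation~(\ref{fisher}) contains no purity factor. The computations of Ref.~\cite{dfl} concern 201 equivalent spins at $\beta\ge0.1$. They estimate the number of entangled spins, which we do not study. Relating a quantity at one temperature to an MQ spectrum at another was proposed, for the skew information, in Ref.~\cite{wy}. The scale $T\propto N$ was found in Ref.~\cite{yu}, with a much better constant, for circuits of controlled-NOT and Hadamard gates. Equation~(\ref{TE}) shows that free evolution under the dipolar MQ Hamiltonian reaches this scale at typical times.

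\section{Conclusion}

The millikelvin threshold of a spin pair does not limit MQ NMR in large samples. For almost every arrangement of an even number of nuclei in a solid, each spin is entangled with the others at typical times up to $T\propto N$. The entanglement is nearly maximal at $T\ll\sqrt N\,\hbar\omega_0/k_B$. Both powers are optimal, and both regimes are detected by linear combinations of MQ intensities.

The witnesses hold at any time and for any unitary sequence. The proof that they become negative concerns infinite-time averages under the Hamiltonian (\ref{H}), without relaxation. It does not bound the required preparation time, and it does not cover odd $N$ or exactly periodic lattices. These cases, and the exact constant in \eq{TE}, remain open.

\begin{thebibliography}{99}
\bibitem{fp} E. B. Fel'dman, A. N. Pyrkov, \emph{Evolution of spin entanglement and an entanglement witness in multiple-quantum NMR experiments}, JETP Lett. {\bf 88}, 398 (2008).
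\bibitem{baum} J. Baum, M. Munowitz, A. N. Garroway, A. Pines, J. Chem. Phys. {\bf 83}, 2015 (1985).
\bibitem{furman} G. B. Furman, V. M. Meerovich, V. L. Sokolovsky, arXiv:0905.3826.
\bibitem{garttner} M. G\"arttner, P. Hauke, A. M. Rey, Phys. Rev. Lett. {\bf 120}, 040402 (2018).
\bibitem{dfl} S. I. Doronin, E. B. Fel'dman, I. D. Lazarev, arXiv:2001.10607.
\bibitem{wy} S. I. Doronin, E. B. Fel'dman, I. D. Lazarev, arXiv:2106.01017.
\bibitem{yu} T. M. Yu, K. R. Brown, I. L. Chuang, Phys. Rev. A {\bf 71}, 032341 (2005).
\bibitem{onsager} L. Onsager, J. Phys. Chem. {\bf 43}, 189 (1939).
\bibitem{zme} S. Zhang, B. H. Meier, R. R. Ernst, Phys. Rev. Lett. {\bf 69}, 2149 (1992).
\bibitem{red} M. Horodecki, P. Horodecki, Phys. Rev. A {\bf 59}, 4206 (1999).
\bibitem{wootters} W. K. Wootters, Phys. Rev. Lett. {\bf 80}, 2245 (1998).
\bibitem{hauke} P. Hauke, M. Heyl, L. Tagliacozzo, P. Zoller, Nat. Phys. {\bf 12}, 778 (2016).
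\bibitem{hyllus} P. Hyllus \emph{et al.}, Phys. Rev. A {\bf 85}, 022321 (2012).
\bibitem{toth} G. T\'oth, Phys. Rev. A {\bf 85}, 022322 (2012).
\bibitem{johnston} N. Johnston, Phys. Rev. A {\bf 88}, 062330 (2013); R. Hildebrand, arXiv:quant-ph/0502170.
\bibitem{huang} Y. Huang, arXiv:2104.02053.
\bibitem{lee} W. Lee, S. Pilatowsky-Cameo, S. Choi, arXiv:2609.26885.
\bibitem{bloch} C. Bloch, Nucl. Phys. {\bf 6}, 329 (1958); T. Kato, Perturbation Theory for Linear Operators (Springer, 1966), Chap. II.
\bibitem{short} A. J. Short, T. C. Farrelly, New J. Phys. {\bf 14}, 013063 (2012).
\bibitem{hmh} M. Hartmann, G. Mahler, O. Hess, Lett. Math. Phys. {\bf 68}, 103 (2004).
\bibitem{ms} J. A. Mingo, R. Speicher, J. Funct. Anal. {\bf 262}, 2272 (2012), Theorem 6; arXiv:0909.4277.
\end{thebibliography}
\end{document}
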